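\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zoon}{\{0,1\}^n}
\newcommand{\moo}{\{-1,+1\}}
\newcommand{\degthr}{\deg_{\pm}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator*{\Exp}{\mathbf{E}}

\begin{document}

\title[The Intersection of Two Halfspaces: A Short Proof]
{A Short Proof That the Intersection of Two Halfspaces
Has Linear Threshold Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real polynomial \emph{sign-represents} a Boolean function if the two
agree in sign on every input, and the \emph{threshold degree} is the
smallest degree at which this can happen. Sherstov (2009) proved that an
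intersection of two halfspaces on $\zoon$ can have threshold degree
$\Omega(n).$ We give a short, self-contained proof of his theorem, for the
same random halfspaces and with explicit constants. It uses no rational
approximation, linear programming duality, or matrix theory. In their place
are a variance calculation and two lemmas, each proved in a few lines by
choosing a largest coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{threshold degree} $\degthr(f)$ of a function
$f\colon\zoon\to\moo$ is the minimum degree of a real polynomial that has
the sign of $f$ throughout the cube. It matters in learning theory because
functions of threshold degree $d$ can be learned under any distribution in
time $n^{O(d)},$ by linear programming. Klivans and Servedio~\cite{KS}, for
example, used this fact to learn DNF formulas in subexponential time.

Halfspaces have threshold degree at most $1,$ but their intersections behave
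very differently. Write $D(n)$ for the largest threshold degree of an
intersection of two halfspaces on $\zoon.$ Table~\ref{tab:history} traces
the study of this quantity. Minsky and Papert~\cite{MP} found that it is
unbounded, O'Donnell and Servedio~\cite{OS} obtained
$\Omega(\log n/\log\log n),$ and Klivans~\cite{Kli} asked for stronger
bounds. Sherstov proved first $D(n)=\Omega(\sqrt n)$~\cite{She-sqrt} and
then the optimal $D(n)=\Omega(n)$~\cite{She-opt}. Subexponential learning of
this class, recently achieved by Alman, Patel, and Servedio~\cite{APS}, thus
had to come from other methods.

\begin{table}[b]
\centering
\begin{tabular}{lll}
\textit{Bound on $D(n)$} & \textit{Method} & \textit{Reference}\\
\hline
$\omega(1)$ & compactness & \cite{MP}\\
$\Omega(\log n/\log\log n)$ & linear programming duality & \cite{OS}\\
$\Omega(\sqrt n)$ & rational approximation & \cite{She-sqrt}\\
$\Theta(n)$ & rational approximation, random weights & \cite{She-opt}\\
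$\Theta(n)$ & rational approximation, explicit weights & \cite{She-hard}\\
$\Theta(n)$ & largest coefficients, random weights & this paper
\end{tabular}
\medskip
\caption{Bounds on $D(n)$ and how they were proved.}
\label{tab:history}
\end{table}

The proof in~\cite{She-opt} has four components.
\begin{enumerate}
\item[(i)] For random weights $w,$ the sets $\{x: w\cdot x\equiv s\pmod M\}$
have small low-order Fourier coefficients. This is shown by induction on
the bits of the weights.
\item[(ii)] These sets therefore support distributions whose low-order
moments agree exactly. This is shown by inverting a diagonally dominant
matrix.
\item[(iii)] The sign function on $\{\pm1,\dots,\pm 2^k\}$ is hard to
approximate by rational functions.
\item[(iv)] A low-degree sign-representation of $f\wedge f$ yields a
low-degree rational approximant for $f.$
\end{enumerate}
Components (iii) and (iv) are imported from~\cite{She-sqrt}, where they are
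main results and are proved by duality. The simplest earlier proof that we
know of is Sherstov's later one~\cite{She-hard}. It replaces (i) with an
exponential sum estimate, which also allows the weights to be made explicit,
and it retains (ii)--(iv).

\subsection*{Our Results}
We prove the linear lower bound from first principles.

\begin{maintheorem}[Main result]\label{thm:main}
For every $n\geq1,$
\[
\frac n{480}<D(n)\leq n.
\]
\end{maintheorem}

We also recover the detailed form of the result in~\cite[Thm.~6.1]{She-opt}:
the bound holds for two copies of a single random halfspace on disjoint
variables, except with exponentially small probability
(Theorem~\ref{thm:detailed}). The only outside facts used are the Fourier
expansion on the cube, the Cauchy--Schwarz and Markov inequalities, and the
entropy bound on binomial sums. As a by-product, we get a short proof of the
$\Omega(\log n)$ bound for two majorities from~\cite{She-sqrt}. We do not
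revisit the explicit construction of~\cite{She-hard}, or the supplementary
results of~\cite{She-opt} on rational approximation, mixed intersections,
and density.

\subsection*{Our Techniques}
We keep both halfspaces in view throughout. A polynomial that
sign-represents their intersection is turned into a polynomial $P(s,t),$ of
no larger degree, that sign-represents $\sign s\wedge\sign t$ on an
exponentially large grid. Three observations do the work.

First, the events $w\cdot x\equiv s$ for different $x$ are pairwise
uncorrelated, so (i) is a variance calculation. Second, the distributions
in (ii) need not be constructed. All we need is that a low-degree polynomial
that is positive on a residue class has positive mean on the whole cube, and
this follows by looking at its largest Fourier coefficient. Third, and most
important, every nonzero $P(s,t)=\sum c_{ij}s^it^j$ is dominated by a single
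monomial at the four points $(\pm64^a,\pm64^b),$ where $(a,b)$ maximizes
$|c_{ij}|\,8^{i^2+j^2}.$ A monomial is negative at an even number of these
points, whereas a conjunction is true at exactly one. This observation
replaces both (iii) and~(iv).

Several ideas here come from earlier work. The halfspace, the use of its
residue classes, and the substitution in Section~\ref{sec:reduction} are
Sherstov's~\cite{She-opt}. The variance calculation is the standard one
behind the leftover hash lemma, applied to subset sums by Impagliazzo and
Naor~\cite{IN}. Lemma~\ref{lem:mean} is a primal counterpart
of~\cite[Thm.~4.1]{She-opt}, and its multiplier $1\pm\chi_T$ is the density
that Alon, Goldreich, and Mansour~\cite{AGM} use to repair almost $k$-wise
independent distributions. Weighting coefficients by a comparison sequence
in order to locate a dominant term is the method of Wiman and
Valiron~\cite{Hay}. Dominant monomials in several variables appear in the
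theory of amoebas~\cite{Pur}, and Lemma~\ref{lem:dominant} was suggested by
the bound of Passare and Rullg{\aa}rd~\cite{PR} on the area of an amoeba.
Finally, Bun and Juvekar~\cite{BJ} show, by passing to a dominant
homogeneous part, that no polynomial sign-represents $\sign s\wedge\sign t$
on a full square. For the quantitative statement they appeal to rational
approximation and~\cite{She-sqrt}. We have not seen the direct argument of
Section~\ref{sec:dominant} applied to this problem before.

\section{Preliminaries}

\subsection*{Notation}
Boolean functions take values in $\moo,$ with $-1$ meaning ``true.'' Thus
$\sigma\wedge\tau=-1$ exactly when $\sigma=\tau=-1.$ A \emph{halfspace} is a
Boolean function given by the sign of an affine form. We write $f\wedge f$
for the function $(z,z')\mapsto f(z)\wedge f(z').$ The Hamming weight of
$u\in\zoon$ is $|u|,$ the indicator function of a set $X$ is $\mathbf 1_X,$
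and $S\oplus T$ is the symmetric difference of $S$ and $T.$ Degree means
total degree, and logarithms are to base $2.$ We use the standard estimate
\begin{equation}\label{eqn:entropy}
\binom n{\leq m}:=\sum_{i=0}^m\binom ni\leq 2^{H(\delta)n},
\qquad m\leq\delta n,\quad 0<\delta\leq\frac12,
\end{equation}
where $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$;
see~\cite[p.~283]{Juk}.

\subsection*{Fourier transform}
For $S\subseteq\{1,\dots,n\}$ and $g\colon\zoon\to\mathbb R,$ put
$\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\hat g(S)=\Exp_x[g(x)\chi_S(x)].$
Here and below, $\Exp_x$ and $\Exp_y$ are uniform averages over all of
$\zoon.$ One has $g=\sum_S\hat g(S)\chi_S$ and
$\Exp_x[g(x)r(x)]=\sum_S\hat g(S)\hat r(S).$ A polynomial $p$ of degree at
most $d$ has $\hat p(S)=0$ for $|S|>d.$

\subsection*{Symmetrization}
We recall a classical fact, with its proof.

\begin{proposition}[Minsky and Papert~\cite{MP}]\label{prop:symm}
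Let $p(z,u,v)$ be a polynomial of degree at most $d,$ where $u,v\in\zoon$
and $z$ stands for any further variables. There is a polynomial $q(z,i,j)$
of degree at most $d$ that, for $i,j\in\{0,\dots,n\},$ equals the average of
$p(z,u,v)$ over all $u,v$ with $|u|=i$ and $|v|=j.$
\end{proposition}

\begin{proof}
We may take $p$ multilinear in $u$ and $v.$ A product of $m$ distinct bits
of $u$ has average $\binom im/\binom nm,$ which is a polynomial in $i$ of
degree $m.$ The same holds for $v.$
\end{proof}

\section{Analysis of Random Subset Sums}

Our first step is to show that the residue classes of a random subset sum
are evenly spread over the cube. Given an integer $M\geq2$ and weights
$w\in\{0,1,\dots,M-1\}^n,$ define for each integer $s$
\[
X_s=\{x\in\zoon: w\cdot x\equiv s\pmod M\},\qquad
g_s=M\cdot\mathbf 1_{X_s}-1.
\]
Call $w$ \emph{$d$-good} if
\begin{equation}\label{eqn:good}
\sum_{|S|\leq2d}|\hat g_s(S)|<\frac12
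\qquad\text{for all }s\not\equiv0\pmod M.
\end{equation}

\begin{lemma}\label{lem:random}
A uniformly random $w$ is $d$-good with probability at least
$1-4M^2N^22^{-n},$ where $N=\binom n{\leq2d}.$
\end{lemma}

\begin{proof}
Fix $s\not\equiv0.$ If $x_i=1,$ then $w\cdot x$ is uniform modulo $M$ even
after all weights other than $w_i$ are fixed. Under this conditioning,
$g_s(x)$ has mean $0$ and mean square $M-1.$ Since also $g_s(0)=-1,$ we have
$\Exp_w[g_s(x)^2]\leq M$ for every $x.$ If $x\neq y,$ then without loss of
generality $x_i=1$ and $y_i=0$ for some $i.$ Then $g_s(y)$ does not depend
on $w_i,$ so $\Exp_w[g_s(x)g_s(y)]=0.$ Hence for every $S,$
\[
\Exp_w[\hat g_s(S)^2]=4^{-n}\sum_{x}\Exp_w[g_s(x)^2]\leq M2^{-n}.
\]
By Cauchy--Schwarz, the sum in \eqref{eqn:good} has mean square at most
$N^2M2^{-n}.$ By Markov's inequality, it reaches $1/2$ with probability at
most $4N^2M2^{-n}.$ Take a union bound over the $M-1$ nonzero residues.
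\end{proof}

\section{Reading off the Sign of the Mean from a Residue Class}

A residue class $X_s$ is a small part of the cube. We now show that it
nevertheless suffices to certify the sign of the mean of a low-degree
polynomial.

\begin{lemma}\label{lem:mean}
Let $w$ be $d$-good and $s\not\equiv0\pmod M.$ If a polynomial $p$ of degree
at most $d$ has the same sign $\sigma\in\moo$ at every point of $X_s,$ then
$\Exp_x[p(x)]$ has sign $\sigma.$
\end{lemma}

\begin{proof}
Negating $p$ if necessary, assume that $p>0$ on $X_s.$ The set $X_s$ is
nonempty, since otherwise $\hat g_s(\varnothing)=-1,$ contrary to
\eqref{eqn:good}. Therefore $\lambda=\max_S|\hat p(S)|$ is positive. Let $T$
attain this maximum, so that $|T|\leq d.$ Put $\epsilon=\sign\hat p(T)$ and
\[
r=(1-\epsilon\chi_T)\,p.
\]
Then $r\geq0$ on $X_s,$ and
$\hat r(S)=\hat p(S)-\epsilon\hat p(S\oplus T).$ In particular,
$\hat r(\varnothing)=\hat p(\varnothing)-\lambda,$ every $\hat r(S)$ is at
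most $2\lambda$ in absolute value, and $\hat r(S)=0$ for $|S|>2d.$ Since
$1+g_s=M\cdot\mathbf 1_{X_s},$ we conclude from \eqref{eqn:good} that
\[
0\leq\Exp_x[(1+g_s(x))\,r(x)]
=\hat r(\varnothing)+\sum_{|S|\leq2d}\hat g_s(S)\hat r(S)
<(\hat p(\varnothing)-\lambda)+\lambda=\Exp_x[p(x)].\qedhere
\]
\end{proof}

\section{Reduction to a Bivariate Problem}\label{sec:reduction}

Following~\cite{She-opt}, we associate with $w$ the halfspace
$f\colon\zoon\times\zoon\to\moo$ given by
\begin{equation}\label{eqn:f}
f(x,u)=\sign\left(\frac12+w\cdot x-M|u|\right).
\end{equation}
The role of $u$ is to cancel the multiple of $M$ in $w\cdot x,$ leaving only
the residue. Lemma~\ref{lem:mean} then lets us average $x$ away.

\begin{theorem}[Reduction to two variables]\label{thm:reduction}
Suppose that $w$ is $d$-good and $\degthr(f\wedge f)\leq d.$ Then there is a
polynomial $P(s,t)$ of degree at most $d$ such that
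\[
\sign P(s,t)=\sign s\wedge\sign t
\qquad\text{for all integers $s,t$ with $0<|s|,|t|<M.$}
\]
\end{theorem}

\begin{proof}
Take a polynomial of degree at most $d$ that sign-represents
$f(x,u)\wedge f(y,v).$ This function depends on $u,v$ only through
$|u|,|v|.$ So Proposition~\ref{prop:symm} gives a polynomial $q$ of degree
at most $d$ such that, for $x,y\in\zoon$ and $i,j\in\{0,\dots,n\},$
\[
\sign q(x,y,i,j)=\sign\left(\tfrac12+w\cdot x-Mi\right)\wedge
\sign\left(\tfrac12+w\cdot y-Mj\right).
\]
Define
\[
Q(x,y,s,t)=q\left(x,\,y,\,\frac{w\cdot x-s}M,\,\frac{w\cdot y-t}M\right),
\qquad P(s,t)=\Exp_y\Exp_x[Q(x,y,s,t)].
\]
The substitution is linear, so $Q$ and $P$ are polynomials of degree at
most $d.$

Fix integers $s,t$ with $0<|s|,|t|<M,$ and put
$\sigma=\sign s\wedge\sign t.$ For $x\in X_s,$ the number
$i=(w\cdot x-s)/M$ is an integer strictly between $-1$ and $n+1,$ and
$\frac12+w\cdot x-Mi=\frac12+s$ has the sign of $s.$ The same applies to
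$y\in X_t.$ Thus $Q(x,y,s,t)$ has sign $\sigma$ for all $x\in X_s$ and
$y\in X_t.$ By Lemma~\ref{lem:mean} in the variable $x,$ the polynomial
$y\mapsto\Exp_x[Q(x,y,s,t)]$ has sign $\sigma$ on $X_t.$ By
Lemma~\ref{lem:mean} in the variable $y,$ its mean $P(s,t)$ has sign
$\sigma.$
\end{proof}

\section{Isolating a Dominant Monomial}\label{sec:dominant}

To solve the bivariate problem, we look for a scale at which $P$ behaves
like a monomial. The picture is to lower a concave paraboloid onto the
points $(i,j,\log|c_{ij}|)$ until it touches one of them. The tangent plane
there clears the other points by a quadratic margin, and its slope tells us
where to evaluate $P.$

\begin{lemma}\label{lem:dominant}
Let $P(s,t)=\sum_{i,j=0}^dc_{ij}s^it^j$ be a nonzero real polynomial. There
are $a,b\in\{0,\dots,d\}$ such that $c_{ab}\neq0$ and
\[
\sign P(s,t)=\sign(c_{ab}s^at^b)
\qquad\text{whenever $|s|=64^a$ and $|t|=64^b.$}
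\]
\end{lemma}

\begin{proof}
Choose $(a,b)$ to maximize $|c_{ab}|\,8^{a^2+b^2}.$ For $|s|=8^{2a}$ and
$|t|=8^{2b},$
\[
\frac{|c_{ij}s^it^j|}{|c_{ab}s^at^b|}
\leq 8^{a^2+b^2-i^2-j^2}\cdot8^{2a(i-a)+2b(j-b)}
=8^{-(i-a)^2-(j-b)^2}.
\]
The sum of these ratios over $(i,j)\neq(a,b)$ is at most
\[
\Bigl(\sum_{m\in\mathbb Z}8^{-m^2}\Bigr)^2-1
\leq\Bigl(1+\frac27\Bigr)^2-1<1.
\]
So the term $c_{ab}s^at^b$ outweighs all the others combined.
\end{proof}

\begin{theorem}\label{thm:grid}
No polynomial $P$ of degree at most $d$ satisfies
$\sign P(s,t)=\sign s\wedge\sign t$ for all
$s,t\in\{\pm1,\pm64,\pm64^2,\dots,\pm64^d\}.$
\end{theorem}

\begin{proof}
Such a $P$ would be nonzero. At the four points $(\pm64^a,\pm64^b)$ given by
Lemma~\ref{lem:dominant}, it has the signs of a monomial, so it is negative
at an even number of them. But $\sign s\wedge\sign t$ is negative at exactly
one.
\end{proof}

\section{Main Result and an Application}

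All that is left is to choose the parameters.

\begin{theorem}[Main result, detailed form]\label{thm:detailed}
Fix $0<\alpha\leq1/20$ and $n\geq1.$ Let $M=2^{\lfloor\alpha n\rfloor+1},$
and choose $w\in\{0,1,\dots,M-1\}^n$ uniformly at random. With probability
at least $1-2^{-n/2}\geq1-e^{-n/3},$ the halfspace $f$ in \eqref{eqn:f}
satisfies
\[
\degthr(f\wedge f)>\frac{\alpha n}6.
\]
\end{theorem}

\begin{proof}
Put $d=\lfloor\alpha n/6\rfloor.$ Degrees being integers, it suffices to
show that $\degthr(f\wedge f)>d.$ If $d=0,$ this holds for every $w$ because
$f(0^n,0^n)\neq f(0^n,1^n).$ So assume $d\geq1,$ which forces $n\geq120.$

We have $M\leq2^{n/20+1}$ and $2d\leq n/60.$ Since $H(1/60)<1/8,$ the
estimate \eqref{eqn:entropy} gives $\binom n{\leq2d}\leq2^{n/8}.$ By
Lemma~\ref{lem:random}, $w$ is $d$-good except with probability at most
\[
4\cdot2^{n/10+2}\cdot2^{n/4}\cdot2^{-n}=2^{4-0.65n}\leq2^{-n/2}.
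\]
If $w$ is $d$-good and $\degthr(f\wedge f)\leq d,$ then
Theorem~\ref{thm:reduction} produces a polynomial $P$ that contradicts
Theorem~\ref{thm:grid}, because $64^d<M.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every function on $\zoon$ is a polynomial of degree at most $n,$ so
$D(n)\leq n.$ Clearly $D(n)\geq1,$ which settles the case $n<4.$ Otherwise,
apply Theorem~\ref{thm:detailed} with $\alpha=1/20$ and with
$m=\lfloor n/4\rfloor$ in place of $n.$ The resulting function $f\wedge f$
is an intersection of two halfspaces in $4m\leq n$ variables, and adding
unused variables does not change its threshold degree. Hence $120D(n)>m,$
and so $120D(n)\geq m+1>n/4.$
\end{proof}

\subsection*{Two majorities}
Let $\MAJ_n(x)=-1$ if $|x|>n/2,$ and $\MAJ_n(x)=1$ otherwise.
Theorem~\ref{thm:grid} by itself gives the following result
of~\cite{She-sqrt}, which was conjectured in~\cite{OS} and is tight up to a
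constant factor by the construction of Beigel, Reingold, and
Spielman~\cite{BRS}.

\begin{corollary}[Sherstov]
$\degthr(\MAJ_n\wedge\MAJ_n)>\frac16\log(n/2).$
\end{corollary}

\begin{proof}
Let $d$ be the threshold degree and $m=\lfloor n/2\rfloor.$ Apply
Proposition~\ref{prop:symm} to a sign-representing polynomial of degree $d$
to obtain $q(i,j).$ Then $q(m-s,m-t)$ has sign $\sign s\wedge\sign t$ for
all integers $s,t$ with $0<|s|,|t|\leq m.$ Theorem~\ref{thm:grid} forces
$64^d\geq m+1>n/2.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
J.~Alman, S.~Patel, and R.~A. Servedio.
Learning functions of halfspaces. arXiv:2603.08700, 2026.

\bibitem{AGM}
N.~Alon, O.~Goldreich, and Y.~Mansour.
Almost $k$-wise independence versus $k$-wise independence.
\emph{Inform. Process. Lett.}, 88(3):107--110, 2003.

\bibitem{BRS}
R.~Beigel, N.~Reingold, and D.~A. Spielman.
PP is closed under intersection.
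\emph{J. Comput. Syst. Sci.}, 50(2):191--202, 1995.

\bibitem{BJ}
M.~Bun and M.~Juvekar.
UPP$^{\mathrm{cc}}$ is not closed under intersection.
arXiv:2610.37634, 2026.

\bibitem{Hay}
W.~K. Hayman.
The local growth of power series: a survey of the Wiman--Valiron method.
\emph{Canad. Math. Bull.}, 17(3):317--358, 1974.

\bibitem{IN}
R.~Impagliazzo and M.~Naor.
Efficient cryptographic schemes provably as secure as subset sum.
\emph{J. Cryptology}, 9(4):199--216, 1996.

\bibitem{Juk}
S.~Jukna. \emph{Extremal Combinatorics}. Springer, 2001.

\bibitem{Kli}
A.~R. Klivans. \emph{A Complexity-Theoretic Approach to Learning}.
PhD thesis, MIT, 2002.

\bibitem{KS}
A.~R. Klivans and R.~A. Servedio.
Learning DNF in time $2^{\tilde O(n^{1/3})}$.
\emph{J. Comput. Syst. Sci.}, 68(2):303--318, 2004.

\bibitem{MP}
M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{OS}
R.~O'Donnell and R.~A. Servedio.
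New degree bounds for polynomial threshold functions.
\emph{Combinatorica}, 30(3):327--358, 2010.

\bibitem{PR}
M.~Passare and H.~Rullg{\aa}rd.
Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope.
\emph{Duke Math. J.}, 121(3):481--507, 2004.

\bibitem{Pur}
K.~Purbhoo. A Nullstellensatz for amoebas.
\emph{Duke Math. J.}, 141(3):407--445, 2008. arXiv:math/0603201.

\bibitem{She-sqrt}
A.~A. Sherstov.
The intersection of two halfspaces has high threshold degree.
\emph{SIAM J. Comput.}, 42(6):2329--2374, 2013. arXiv:0910.1862.

\bibitem{She-opt}
A.~A. Sherstov.
Optimal bounds for sign-representing the intersection of two halfspaces by
polynomials. \emph{Combinatorica}, 33(1):73--96, 2013. arXiv:0910.4224.
Theorem numbers refer to the arXiv version.

\bibitem{She-hard}
A.~A. Sherstov. The hardest halfspace.
\emph{Comput. Complexity}, 30, 2021. arXiv:1902.01765.

\end{thebibliography}

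\end{document}
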